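# Truthful Mechanisms from Arbitrary Learning Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism that must learn the consequences of its actions cannot maximize welfare exactly, so VCG payments do not make it truthful. We show that learning is nonetheless compatible with dominant-strategy incentives, for multi-parameter agents and in arbitrary stochastic environments. Suppose valuations are linear in $d$ features of the outcome, and some algorithm learns each linear objective with regret $R$ in $T$ rounds. Using it as a black box, we construct an efficient mechanism with welfare regret $\mathrm{poly}(d,\log(T/\delta))\cdot(R+\sqrt T)$, in which no misreport gains more than $\delta$ in expectation over the whole horizon. If types have finite precision and distinct types have distinct preferences, the mechanism is exactly truthful, at a cost polynomial in the number of bits. This gives $\tilde O(\sqrt T)$ regret for pay-per-click auctions with many ads per advertiser, and for mechanisms that control an unknown Markov decision process. The dependence on $\delta$ cannot be removed: we exhibit a problem that is learnable with regret $O(\log T)$, for which every exactly truthful mechanism on a continuous type space has linear regret.

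## 1. Introduction

The VCG mechanism reduces truthful welfare maximization to optimization, provided that the optimization is exact. Many mechanisms cannot be exact for lack of information. An ad platform does not know the click-through rates, and a resource manager does not know the dynamics of the system it controls. Each learns by acting, and every experiment is itself an allocation that the agents care about.

Babaioff, Kleinberg and Slivkins [2015] removed one of two obstacles to truthfulness in such settings. They showed that a single run of any cycle-monotone allocation rule suffices to generate truthful payments. The other obstacle is to find cycle-monotone rules that learn. They found one for single-parameter bandits, and asked which other learning problems admit such rules, naming advertisers with several ads as a target. For that multi-parameter problem, the best rule of which we are aware only improves on random selection, and only for one advertiser [Babaioff et al. 2013].

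We give a general answer: any learning algorithm can serve as the input, with no monotonicity assumption.

### 1.1 Multi-parameter mechanisms that learn

Each agent submits one bid, a vector of values for $d$ features of the outcome. The mechanism then takes $T$ actions in an unknown stochastic environment, and finally charges payments.

**Our contributions.** We transform any learner with regret $R$ into a mechanism with regret $\mathrm{poly}(d,\log(T/\delta))(R+\sqrt T)$ in which a misreport gains at most $\delta$ in total (Theorem 4.1). The guarantee holds in each environment separately, so the agents need no beliefs about the environment or about each other. The set of actions may be infinite and is explored only through the learner.

The point is the logarithmic dependence on $1/\delta$. Attaching Groves payments to a learner bounds the gain from lying by about $R$, which grows with $T$. Here the gain can be made $T^{-100}$ at polylogarithmic cost. It can also be made smaller than the loss caused by changing the last bit of a bid, which yields exact truthfulness (Corollary 4.2).

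### 1.2 Bandit and reinforcement learning mechanisms

**Our contributions.** For pay-per-click auctions with several ads per advertiser, we obtain $\tilde O(\sqrt T)$ regret. The mechanism is exactly truthful if bids have finite precision and click-through rates are not exponentially small. For agents who bid reward functions in an unknown tabular or linear Markov decision process (MDP), we obtain $\tilde O(\sqrt T)$ regret with an inverse-polynomial gain from lying. In both cases the dependence on $T$ is optimal up to logarithms, even for algorithms that ignore incentives.

### 1.3 Other contributions

**Limits of exact truthfulness.** One cannot set $\delta=0$ for real-valued bids. We give a problem with $d=O(\log T)$ and $R=O(\log T)$ in which even $\delta=100^{-T}$ forces linear regret (Theorem 6.1). So the worst-case price of $\delta$-truthfulness is polynomial in $\log(1/\delta)$, from above and from below.

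**Offline mechanisms.** The transformation also applies to additive approximation schemes for welfare, with no packing assumption.

### 1.4 Map of the paper

Sections 2 and 3 contain related work and preliminaries. Section 4 presents the transformation, Section 5 the applications, and Section 6 the lower bound. Section 7 lists open questions. An estimation lemma is proved in the Appendix.

## 2. Related work

Bandit mechanisms originate with Babaioff, Sharma and Slivkins [2014] and Devanur and Kakade [2009], who proved $T^{2/3}$ lower bounds for deterministic mechanisms. Babaioff et al. [2015] reached $\tilde O(\sqrt T)$ by randomizing, and Hu and Simchi-Levi [2026] did so for adversarial clicks. These results concern single-parameter agents. For multi-parameter agents, Babaioff et al. [2013] showed that truthfulness for every realization of the clicks essentially forces the allocation to ignore the bids. Like them, we therefore take expectations over the environment's randomness.

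Kandasamy et al. [2023], Qiu et al. [2022] and Leon and Etesami [2025] learn VCG mechanisms in bandit problems and MDPs. They obtain regret $\tilde O(T^{2/3})$ and approximate truthfulness. Their model differs from ours: agents report rewards in every round, and regret also measures how well the payments charged track the VCG prices. Our agents bid once, and our payments track those prices only in expectation.

The closest technique is that of Dughmi, Hartline, Kleinberg and Niazadeh [2017]. They sample a Gibbs distribution over an explicit list of outcomes whose values can only be sampled. Gibbs distributions give truthful rules [Huang and Kannan 2012], and we use one too. In our setting, however, the outcomes are not listed, and every sample is delivered to the agents and counts toward regret.

Adding a strictly truthful component to an approximately truthful mechanism is due to Nissim, Smorodinsky and Tennenholtz [2012], and Huh and Kandasamy [2024] use it in online learning. Their losses are polynomial in the inverse of the gap between types, whereas ours is polylogarithmic. Dughmi and Roughgarden [2010] make every FPTAS for a packing problem truthful in expectation. The impossibility results for black-box reductions [Chawla et al. 2012; Gergatsouli et al. 2019] concern algorithms with weaker guarantees than additive near-optimality.

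Our payment rule is that of Babaioff et al. [2015]. We also use the entropic barrier [Bubeck and Eldan 2015], Poisson estimators [Beskos et al. 2006], a variant of barycentric spanners [Awerbuch and Kleinberg 2004], and Langevin sampling with a distance penalty [Brosse et al. 2017].

## 3. Preliminaries

**Environments.** Let $B$ be the Euclidean unit ball of $\mathbb R^d$ and let $\mathcal A$ be a set of actions. An *environment* assigns to each action a distribution over observations. Each observation includes a *feature vector* $\varphi\in B$. In each of $T\ge2$ rounds, an algorithm chooses an action $a_t$ and receives a fresh observation with features $\varphi_t$. Write $x(a)$ for the mean feature vector of an action, or of a distribution over actions. Let $K$ be the closed convex hull of these vectors, and let $h(y)=\max_{x\in K}\langle y,x\rangle$.

The *regret* for objective $y$ is $\sum_t\big(h(y)-\langle y,x(a_t)\rangle\big)$. Every term is nonnegative. A *learner with regret $R$* for a class $\Theta$ of environments takes any unit vector $y$ as input, and has expected regret at most $R$ for $y$ in every environment of $\Theta$.

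**Mechanisms.** Each of $n$ agents has a private type $v_i\in\mathbb R^d$. We normalize the type spaces so that $\sum_i|v_i|\le1$ for every profile. A mechanism collects bids $b=(b_1,\dots,b_n)$ from the type spaces, acts for $T$ rounds, and charges payments $p_i$. With $Y=\sum_t\varphi_t$, agent $i$ has expected utility
$$u_i(v_i;b)=\mathbb E[\langle v_i,Y\rangle-p_i].$$
The mechanism is *$\delta$-truthful* if $u_i(v_i;b)\le u_i(v_i;(b_{-i},v_i))+\delta$ for all $i,v_i,b$ and every environment in $\Theta$. It is *truthful* if this holds with $\delta=0$. Its *welfare regret* is its expected regret for $V^*=\sum_iv_i$ under truthful bidding. The *VCG utility* of agent $i$ is $T(h(V^*)-h(V^*-v_i))$.

Fix any distribution $\rho$ over actions that the mechanism can sample. For independent $a,a'\sim\rho$, put
$$\mathrm{sep}(y)=\mathbb E\,\langle y,x(a)-x(a')\rangle^2 .$$
Thus $\mathrm{sep}(v-v')$ measures how much two types disagree about the actions.

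**Conventions.** Fix $\delta\in(0,\frac12)$ and set
$$\ell=\lceil C_0\,d\log(T/\delta)\rceil,\qquad \beta=\ell^{14},\qquad \xi=\ell^{-16},\qquad \bar R=\ell^2(R+\sqrt T).$$
All implied constants are absolute, and $C_0$ is a large constant chosen after them. A quantity is *negligible* if it is at most $T^{O(1)}e^{-\Omega(\ell)}$, and hence below $\delta/4$. An event holds *w.h.p.* if it fails with negligible probability.

**Lemma 3.1.** *The learner can be modified so that, for any objective $y$, the following holds w.h.p. over every prefix of its run: the regret is at most $\bar R|y|$, and $|\sum_t(\varphi_t-x(a_t))|\le\bar R$.*

*Proof.* Assume $|y|=1$ and let $D_0=\sqrt{T\ell}$. Run $\ell$ independent copies in round robin. After each pass, drop every copy whose observed reward trails the leader's by more than $2R+2D_0$.

By Azuma's inequality, w.h.p. the observed reward of each copy is always within $D_0$ of $\sum\langle y,x(a_t)\rangle$ over its own rounds. By Markov's inequality, w.h.p. some copy would have regret at most $2R$ over a full run. That copy is never dropped. Hence every copy has regret at most $4R+4D_0+2$, and the total is at most $\bar R$. The second claim is Azuma's inequality in each coordinate. ∎

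From now on, "the learner" means this modified version.

## 4. The generic transformation

**Theorem 4.1.** *Suppose $\Theta$ has a learner with regret $R$. For each $\delta\in(0,\frac12)$ there is a mechanism with the following properties in every environment of $\Theta$, where*
$$\Gamma=\big(d\log(T/\delta)\big)^{O(1)}(R+\sqrt T).$$

*(a) For all $i,v_i,b$,*
$$u_i(v_i;(b_{-i},v_i))-u_i(v_i;b)\ \ge\ \tfrac1{16}\,\mathrm{sep}(v_i-b_i)-\delta .$$
*In particular, the mechanism is $\delta$-truthful.*

*(b) The welfare regret is at most $\Gamma$. Under truthful bidding, each agent's expected utility is within $\Gamma$ of her VCG utility.*

*(c) Expected payments are at least $-\delta$. A truthful agent whose value for every outcome is nonnegative has nonnegative utility in every realization.*

*(d) The learner is used as a black box. The rest of the mechanism takes $\mathrm{poly}(n,d,T,\log\frac1\delta)$ real arithmetic and sampling operations.*

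Call an environment *$\gamma$-separating*, for $\gamma\le1$, if for any two distinct types $v,v'$ of an agent there are actions with $\langle v-v',x(a)-x(a')\rangle\ge\gamma$. For finite $\mathcal A$, take $\rho$ uniform and $\delta=\gamma^2/(32|\mathcal A|^2)$. Part (a) then gives the following.

**Corollary 4.2.** *For finite $\mathcal A$, there is a mechanism with welfare regret $\mathrm{poly}(d,\log(T|\mathcal A|/\gamma))(R+\sqrt T)$ that is strictly truthful in every $\gamma$-separating environment of $\Theta$.*

We first describe the idea. An allocation rule is implementable if its expected outcome is the gradient of a convex function of the aggregate bid $V$ [Rochet 1987]. A Gibbs distribution over a bid-independent family of options has this form. The difficulty is that finding good options takes bid-dependent exploration, which also contributes to the outcome.

We therefore let an option be an entire run of a bid-independent procedure, exploration included. The procedure is given a surrogate bid $W$, and its transcript can later be replayed. We weight transcripts so that the Gibbs distribution of $W$ is nearly a Gaussian around $V$. We then draw $W$ from that Gaussian, and replay each transcript until the total time spent on it is proportional to its importance weight. No exploration is left unaccounted for.

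The construction has three parts:

1. a smooth version of $h$, which determines the shape of the Gaussian;
2. the bid-independent procedure, called a *block*;
3. a replay scheme that realizes the Gibbs distribution.

We assume that $\ell^{C}\bar R\le T$ for a large constant $C$. Otherwise, a fixed action can replace the phases defined below, and the regret bound is trivial.

### 4.1 Smoothing the optimum

For a *level* $\lambda\in[\xi^2,T]$, define
$$P_\lambda=\lambda K+\xi B,\qquad F_\lambda(W)=\log\int_{P_\lambda}e^{\langle W,s\rangle}\,ds .$$
Let $\nu$ be the distribution on $P_\lambda$ with density proportional to $e^{\langle W,s\rangle}$. Its mean is $\nabla F_\lambda(W)$ and its covariance is $\nabla^2F_\lambda(W)$. Put
$$\|U\|_{W,\lambda}^2=U^\top\nabla^2F_\lambda(W)U,\qquad \mathrm{gap}(s)=\max_{s'\in P_\lambda}\langle W,s'-s\rangle .$$
We drop $\lambda$ when it is clear.

The function $F$ is self-concordant [Bubeck and Eldan 2015]. We use the standard consequences [Nesterov 2004, §4.1]. Let $t=\|V-W\|_W$ and $D(V,W)=F(V)-F(W)-\langle\nabla F(W),V-W\rangle$. Then
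$$D(V,W)\ge t-\log(1+t)\ge\frac{t^2}{2(1+t)},\tag{1}$$
and for $t\le\frac12$,
$$D(V,W)=\tfrac12t^2+O(t^3),\qquad (1-t)^2\nabla^2F(W)\preceq\nabla^2F(V)\preceq(1-t)^{-2}\nabla^2F(W).\tag{2}$$

**Lemma 4.3.** *Let $|W|\le\ell$ and $|V|\le1$.*

*(a) $\mathbb E_\nu[\mathrm{gap}^2]\le(d+1)^2$.*

*(b) $|\langle U,s-\nabla F(W)\rangle|\le2(2d+\mathrm{gap}(s))\|U\|_W$ for all $s\in P_\lambda$ and all $U$.*

*(c) $\|U\|_{W,2\lambda}\le14d\,\|U\|_{W,\lambda}$.*

*(d) $|F_\lambda(V)-\lambda h(V)|=O(\ell)$.*

*Proof.* (a) Use polar coordinates around a point of gap zero. On each ray, the gap is either zero or a Gamma$(d)$ variable conditioned to lie below a bound.

(b) Let $t=1/(2d+\mathrm{gap}(s))$, $S\sim\nu$ and $S'=(1-t)S+ts$. The density of $S'$ is at most $(1-t)^{-d}e^{t\,\mathrm{gap}(s)}\le e$ times that of $\nu$. Hence
$$t^2\langle U,s-\nabla F(W)\rangle^2\le\mathbb E\langle U,S'-\nabla F(W)\rangle^2\le e\|U\|_W^2 .$$

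(c) Let $S$ follow the distribution at level $2\lambda$. Then $S/2\in P_\lambda$, and its gap there is at most $(\mathrm{gap}_{2\lambda}(S)+1)/2$. Apply (b) at level $\lambda$ to $S/2$, and (a) at level $2\lambda$.

(d) The body $P_\lambda$ lies in $(\lambda+\xi)B$ and contains a ball of radius $\xi$ around each point of $\lambda K$. Both balls have log-volume $O(d\log T)$ in absolute value. ∎

### 4.2 Blocks

Call $(\hat F,\hat g,\hat H)$ an *estimate of $F$ at $W$* if, for all $U$,
$$|\hat F-F(W)|\le\xi,\qquad|\langle U,\hat g-\nabla F(W)\rangle|\le\xi\|U\|_W,\qquad|U^\top(\hat H-\nabla^2F(W))U|\le\xi\|U\|_W^2 .$$

**Lemma 4.4.** *There is a procedure that takes $\lambda\ge\xi^2$ and $|W|\le\ell$ and plays at most $\ell^{O(1)}\bar R\lambda$ rounds, provided this is at most $T$. W.h.p., its regret for $W$ is $\ell^{O(1)}\bar R$, and it outputs an estimate of $F_\lambda$ at $W$ and a distribution $\pi$ over actions such that*
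$$|\langle U,\lambda x(\pi)-\nabla F_\lambda(W)\rangle|\le\xi(\|U\|_W+|U|)\quad\text{for all }U.$$

The proof is in the Appendix. It is the only place where the learner is called.

Let $N=N_\lambda=\lceil\ell^{c_1}\bar R\lambda\rceil$ for a large constant $c_1$. The procedure $\mathrm{Block}(\lambda,W)$ lasts exactly $N$ rounds. It runs Lemma 4.4 at levels $\lambda$ and $2\lambda$, obtaining $(\hat F,\hat g,\hat H)$ and $\pi$ from the first run and $(\hat F^+,\hat g^+,\hat H^+)$ from the second. In the remaining rounds it plays independent draws from $\pi$. It never looks at the bids.

Let $Z$ be its transcript and $x_Z=\frac1N\sum_{t\le N}x(a_t)$. To *replay* $Z$ is to play one of its $N$ actions, chosen uniformly. Call $Z$ *good* if both triples are estimates and
$$|\langle U,\lambda x_Z-\nabla F_\lambda(W)\rangle|\le2\xi(\|U\|_W+|U|)\quad\text{for all }U.\tag{3}$$

A block is good w.h.p. Indeed, by Lemma 4.3(b) and the bounds on rounds and regret in Lemma 4.4, the exploration rounds satisfy
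$$\sum_t|\langle U,\lambda x(a_t)-\nabla F_\lambda(W)\rangle|\le\ell^{O(1)}\bar R\lambda\|U\|_W\le\xi N\|U\|_W .$$
In the remaining rounds, w.h.p. $\lambda|\sum_t(x(a_t)-x(\pi))|\le\lambda\bar R\le\xi N$. Together with the guarantee on $\pi$, this gives (3).

### 4.3 A convex potential

Define a measure on pairs $(W,Z)$ by
$$\mathcal M_V(dW,dZ)=\mathbf 1\{|W|\le\ell,\ Z\text{ good}\}\;e^{-|W|^2/2+\beta(\hat F+\lambda\langle V-W,x_Z\rangle)}\,dW\,\Pr(dZ\mid W).$$
Write $|\mathcal M_V|$ for its total mass, and put
$$\Phi_\lambda(V)=\frac1{\beta\lambda}\log|\mathcal M_V| .$$
Goodness depends on the environment but not on $V$, so $V$ enters only through a linear term in the exponent. Therefore $\Phi_\lambda$ is convex, and $\nabla\Phi_\lambda(V)$ is the mean of $x_Z$ under the normalized measure. The mechanism never needs to test goodness.

Fix $V\in B$. Call $(f,H)$, with $H\succeq0$, *accurate advice* for level $\lambda$ if
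$$|f-F(V)|\le\frac1{10\beta},\qquad|U^\top(H-\nabla^2F(V))U|\le\ell^{-3}\Big(\|U\|_V^2+\frac{|U|^2}\beta\Big)\quad\text{for all }U.$$
Given advice, define
$$q(W)=\frac1{I_q}\exp\Big(-\tfrac12|W|^2-\tfrac\beta2(V-W)^\top H(V-W)\Big),$$
$$p(W,Z)=\tfrac12\exp\Big(\beta(\hat F-f)+\beta\lambda\langle V-W,x_Z\rangle+\tfrac\beta2(V-W)^\top H(V-W)\Big),$$
where $I_q$ makes $q$ a Gaussian density. Call $(W,Z)$ *typical* if $|W|\le\ell$, $\|V-W\|_V\le\ell^{-6}$, and $Z$ is good.

**Lemma 4.5.** *Let the advice be accurate. Draw $W\sim q$ and $Z$ from $\mathrm{Block}(\lambda,W)$.*

*(a) The pair is typical w.h.p., and $p\in[0.4,0.6]$ for typical pairs.*

*(b) Up to a negligible error, $\nabla\Phi_\lambda(V)=\mathbb E[p\,x_Z\mathbf 1_{\rm typ}]/\mathbb E[p\,\mathbf 1_{\rm typ}]$.*

*(c) $|\Phi_\lambda(V)-h(V)|=O(\ell/\lambda)$.*

*Proof.* The Gaussian $q$ has inverse covariance $G=I+\beta H\succeq\frac12(I+\beta\nabla^2F(V))$ and mean $V-G^{-1}V$. So w.h.p. $(W-V)^\top G(W-V)\le4\ell$. This implies $|W|\le\ell$ and $\|V-W\|_V\le\ell^{-6}$, so the pair is typical w.h.p.

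Let $|W|\le\ell$, let $Z$ be good, and let $t=\|V-W\|_W$. By (3) and $\beta\xi=\ell^{-2}$,
$$\beta\big(\hat F+\lambda\langle V-W,x_Z\rangle\big)=\beta F(V)-\beta D(V,W)\pm\big(2\beta\xi t+O(1/\ell)\big).\tag{4}$$
For typical pairs $t\le2\ell^{-6}$. Then (2) and the accuracy of $H$ give
$$\beta D(V,W)=\tfrac\beta2(V-W)^\top H(V-W)\pm O(1/\ell).$$
Thus $p=\frac12\exp(\beta(F(V)-f)\pm O(1/\ell))$, proving (a).

On typical pairs, $\mathcal M_V$ equals $2e^{\beta f}I_q\,p$ times the law of $(W,Z)$. These pairs therefore have mass within a constant factor of $e^{\beta F(V)}I_q$. Moreover $e^{-\ell}\le I_q\le e^\ell$, because
$$e^{-1/2}(2\pi)^{d/2}(\det G)^{-1/2}\le I_q\le(2\pi)^{d/2}$$
and $G$ has norm $T^{O(1)}$.

Every other pair in the support has $\|V-W\|_V>\ell^{-6}$, and so $t\ge\ell^{-6}/2$ by (2). By (1), $D(V,W)-2\xi t\ge\ell^{-12}/12$. By (4), these pairs have total mass at most
$$(2\pi)^{d/2}e^{\beta F(V)+1-\ell^2/12},$$
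a negligible fraction of the whole. This proves (b). It also gives $\log|\mathcal M_V|=\beta F(V)\pm O(\ell)$, and (c) follows from Lemma 4.3(d). ∎

Part (c) holds for every $V\in B$, since $(F(V),\nabla^2F(V))$ is always accurate advice.

### 4.4 The allocation rule

A *trial* at level $\lambda$, with aggregate bid $V$ and advice $(f,H)$, proceeds as follows.

1. Draw $W\sim q$. If $|W|>\ell$, replace $W$ by $V$. Run $\mathrm{Block}(\lambda,W)$ to obtain $Z$.
2. Let $y=\beta\lambda(V-W)$ and draw $J\sim\mathrm{Poisson}(N)$. Replay $Z$ for $\min(J,2N)$ rounds, and compute $\Xi=\prod_j(1+\langle y,\varphi_j\rangle/N)$ over these rounds.
3. Evaluate the formula for $p$ with $\Xi$ in place of $e^{\langle y,x_Z\rangle}$. Clip the result to $[\frac14,\frac34]$ and call it $\hat p$.
4. Keep replaying $Z$ until the trial has lasted $12N\hat p$ rounds, rounded randomly to an adjacent integer without bias. Mark the trial *accepted* with probability $\hat p$.

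Steps 1 and 2 take at most $3N$ rounds, so Step 4 is feasible. A trial lasts at most $9N$ rounds.

A *phase* at level $\lambda$ has a prescribed length $T_\lambda\ge18\ell N$, split as evenly as possible into two budgets. Run two groups of $\ell$ trials, charging each group to its own budget. The *winner* of a group is its first accepted trial, or its first trial if none is accepted. Spend the remainder of each group's budget replaying the winner of the *other* group.

Finally, use the first trial of the phase to set the advice for level $2\lambda$:
$$H^+=\hat H^+,\qquad f^+=\hat F^++\langle\hat g^+,V-W\rangle+\tfrac12(V-W)^\top\hat H^+(V-W).$$
If $\hat H^+$ is not positive semidefinite, use $H^+=0$.

**Lemma 4.6.** *With accurate advice, the expected sum of features over a phase is $T_\lambda\nabla\Phi_\lambda(V)$ up to a negligible error. The new advice is accurate w.h.p.*

*Proof.* Condition on a typical pair. Since $N\le T$ and $\bar R\ge\sqrt T$, we have $\lambda\le\bar R$. Hence $|y|^2\le N/\ell^3$ for large $c_1$. Without the truncation at $2N$, the Poisson generating function gives
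$$\mathbb E\,\Xi=e^{\langle y,x_Z\rangle},\qquad\mathbb E\,\Xi^2\le e^{2\langle y,x_Z\rangle+|y|^2/N}\le2(\mathbb E\,\Xi)^2 .$$
W.h.p. $|J-N|\le\sqrt{N\ell}$ and, by Hoeffding's inequality, $\log\Xi=\langle y,x_Z\rangle\pm O(1/\ell)$. In that case neither truncation nor clipping occurs. By Cauchy–Schwarz, $\mathbb E[\hat p\mid W,Z]$ differs from $p$ negligibly. Lemma 4.5 then shows that
$$x^*:=\mathbb E[\hat p\,x_Z]\,/\,\mathbb E[\hat p]$$
differs from $\nabla\Phi_\lambda(V)$ negligibly.

The block contributes $Nx_Z$ to $\sum_tx(a_t)$. Each replay contributes $x_Z$ in conditional expectation, and the decision to replay depends only on the past. So a trial has expected sum of features $12N\,\mathbb E[\hat p\,x_Z]$, which is $x^*$ times its expected length.

Each group has an accepted trial w.h.p. Given that it does, the winner's $x_Z$ has mean $x^*$. The winner is independent of the time left in the other group's budget. The whole phase therefore contributes $T_\lambda x^*$, up to a negligible error.

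If the first trial is typical, Lemma 4.3(c) gives $\|V-W\|_{W,2\lambda}\le28d\ell^{-6}\le\ell^{-5}$. By (2), $f^+$ has error $O(\ell^{-15})$ and $H^+$ has relative error $O(\ell^{-5})$. So the new advice is accurate. ∎

The allocation rule, on input $V\in B$, has two stages.

- **Three opening rounds.** Play independent $a,a'\sim\rho$ and observe $\varphi,\varphi'$. Then play $a$ with probability $\frac12+\frac14\langle V,\varphi-\varphi'\rangle$, and $a'$ otherwise.
- **Phases.** Run phases at levels $\lambda=\xi^2,2\xi^2,4\xi^2,\dots$, of lengths $18\ell N_\lambda$, as long as they fit. Extend the last one to end at round $T$. The initial advice is $f=\log\mathrm{vol}(\xi B)$ and $H=0$.

**Proposition 4.7.** *Let $X(V)=\mathbb E[Y]$ under this rule. In each environment of $\Theta$ there is a differentiable function $\Phi$, which is $O(T)$-Lipschitz on $B$, such that $\Phi-\frac18\mathrm{sep}$ is convex and, for all $V\in B$,*
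$$|X(V)-\nabla\Phi(V)|\le\delta/4,\qquad|\Phi(V)-Th(V)|\le\ell^{O(1)}\bar R .$$

*Proof.* At level $\xi^2$ we have $(\xi-\xi^2)B\subseteq P\subseteq(\xi+\xi^2)B$. So the initial $f$ has error $O(d\xi)$ and $\nabla^2F\preceq4\xi^2I$, which makes the initial advice accurate. There are $O(\log T)$ phases, so by Lemma 4.6 all advice is accurate w.h.p.

The opening rounds contribute $3x(\rho)+\frac18\nabla\mathrm{sep}(V)$. Take
$$\Phi(V)=3\langle x(\rho),V\rangle+\tfrac18\mathrm{sep}(V)+\sum_\lambda T_\lambda\Phi_\lambda(V).$$
The first bound follows from Lemma 4.6. The second follows from Lemma 4.5(c), since $T_\lambda\le54\ell N_\lambda=\ell^{O(1)}\bar R\lambda$. ∎

### 4.5 Payments

We apply the self-resampling transformation of Babaioff et al. [2015] with $\mu=1/T$. Independently for each agent, let $\chi_i=1$ with probability $1-\mu$. Otherwise draw $\chi_i\in(0,1)$ with distribution function $s^{1-\mu}$. Run the allocation rule once, on $V=\sum_i\chi_ib_i$, and charge
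$$p_i=\langle b_i,Y\rangle\big(1-\mathbf 1\{\chi_i<1\}/\mu\big).$$
Their fixed-point property, which can be checked by integration, is the following. If $t$ is uniform on $[0,1]$, then $t\chi_i$ has the law of $\chi_i$ conditioned on $\chi_i<1$.

*Proof of Theorem 4.1.* Fix $b_{-i}$, let $V_{-i}=\sum_{j\ne i}\chi_jb_j$, and define
$$\mathcal U(b_i)=\mathbb E\,\frac{\Phi(V_{-i}+\chi_ib_i)-\Phi(V_{-i})}{\chi_i}.$$
Then $\nabla\mathcal U(b_i)=\mathbb E\,\nabla\Phi(V)$. Since $\mathbb E\chi_i\ge\frac12$, the function $\mathcal U-\frac1{16}\mathrm{sep}$ is convex. By the fixed-point property,
$$\mathcal U(b_i)=\mathbb E\int_0^1\langle b_i,\nabla\Phi(V_{-i}+t\chi_ib_i)\rangle\,dt=\mathbb E\big[\langle b_i,\nabla\Phi(V)\rangle\,\big|\,\chi_i<1\big].$$
The payment rule gives
$$u_i(v_i;b)=\mathbb E\langle v_i-b_i,X(V)\rangle+\mathbb E\big[\langle b_i,X(V)\rangle\,\big|\,\chi_i<1\big].$$
By Proposition 4.7, this is within $3\delta/4$ of $\mathcal U(b_i)+\langle v_i-b_i,\nabla\mathcal U(b_i)\rangle$. For $b_i=v_i$, it is within $\delta/4$ of $\mathcal U(v_i)$. Part (a) now follows from the convexity of $\mathcal U-\frac1{16}\mathrm{sep}$.

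For (b), convexity gives
$$\langle V,\nabla\Phi(V)\rangle\ge\Phi(V)-\Phi(0)\ge Th(V)-\ell^{O(1)}\bar R .$$
Under truthful bidding $\mathbb E|V-V^*|\le\mu$, so passing from $V$ to $V^*$ costs $O(1)$. Likewise $\mathcal U(v_i)=\Phi(V^*)-\Phi(V^*-v_i)\pm O(1)$, which is within $\ell^{O(1)}\bar R$ of the VCG utility.

For (c), the expected payment is within $\delta$ of $\langle b_i,\nabla\mathcal U(b_i)\rangle-\mathcal U(b_i)$. This is nonnegative because $\mathcal U$ is convex and $\mathcal U(0)=0$. A truthful agent's realized utility is either $0$ or $\langle v_i,Y\rangle/\mu$.

Part (d) follows by inspection of the rule and the Appendix. ∎

## 5. Applications

**Pay-per-click auctions with many ads per advertiser.** There are $k$ ads with unknown click-through rates. Each advertiser owns some of them and has a private value in $[0,1]$ per click on each. An action shows one ad or skips the round, and $\varphi$ indicates which ad, if any, was clicked. We divide values by $k$ to normalize them. UCB1 [Auer et al. 2002] is a learner with $R=O(\sqrt{kT\log T})$.

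Suppose values are multiples of $2^{-\kappa}$ and click-through rates are at least $2^{-\kappa}$. Comparing an ad with skipping shows that the environment is $(4^{-\kappa}/k)$-separating.

**Corollary 5.1.** *Under these conditions there is a truthful mechanism with welfare regret $\mathrm{poly}(k,\kappa,\log T)\sqrt T$. For arbitrary values and click-through rates, there is a $\delta$-truthful mechanism with welfare regret $\mathrm{poly}(k,\log(T/\delta))\sqrt T$.*

**Unknown Markov decision processes.** Consider an episodic MDP with $S$ states, $A$ actions, $H$ steps and unknown transitions. Each agent has a private reward function with values in $[0,1]$. A round is an episode, an action in our sense is a deterministic policy, and $\varphi$ is the normalized indicator of the step–state–action triples visited.

After an affine shift, every linear objective is a reward function. So UCBVI [Azar et al. 2017] is a learner with $R=\mathrm{poly}(S,A,H,\log T)\sqrt T$. The logarithm of the number of policies is $SH\log A$.

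**Corollary 5.2.** *There is a $\delta$-truthful mechanism with welfare regret $\mathrm{poly}(n,S,A,H,\log(T/\delta))\sqrt T$. With $\delta=2^{-\mathrm{poly}(\kappa,S,A,H)}$, it is truthful in every $2^{-\kappa}$-separating MDP.*

For linear MDPs, the learner of Jin et al. [2020] gives the first claim with the feature dimension in place of $S$ and $A$.

**Offline mechanism design.** Suppose features can be simulated, and an algorithm running in time $\mathrm{poly}(1/\epsilon)$ finds, for any unit $y$, an action whose expected value is at least $h(y)-\epsilon$. With $\epsilon=T^{-1/2}$, this is a learner with $R=\sqrt T$. Simulate our allocation rule, implement the action of a uniformly random round, and compute payments from its features in place of $Y$. All expected utilities are divided by $T$. The result is a $\delta$-truthful mechanism with additive welfare loss $\epsilon$ and running time $\mathrm{poly}(n,d,1/\epsilon,\log(1/\delta))$.

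## 6. The limits of exact truthfulness

**Theorem 6.1.** *For all large $T$ there is a class of environments with $d=O(\log T)$ and a learner with regret $\log_2T+2$, for which the following holds. For one agent with type space $B$, every $100^{-T}$-truthful mechanism has welfare regret greater than $10^{-4}T$ for some type and environment.*

In particular, the factor $\mathrm{poly}(\log\frac1\delta)$ in Theorem 4.1 cannot be reduced below $(\log\frac1\delta)^{1/2-o(1)}$ while keeping a polynomial dependence on $d$ and $\log T$.

The idea is that truthfulness imposes a polynomial identity on the environment's parameters. The identity extends to environments outside the class, where it cannot hold.

*Proof.* An environment is specified by orthonormal vectors $u,z$, a *key* in $\{1,\dots,200T\}$, and a number $p\in[0,1]$. There are three kinds of action.

- For each $x\in\frac12B$, an action yields features $x$.
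- For each possible key, an action yields $u$ if the key is correct and $0$ otherwise.
- For each unit vector $y$, a *query* yields features $0$. It reveals the key if $\langle y,u\rangle\ge\frac12$, with one exception: if also $\langle y,z\rangle\ge\frac1{40}$, it withholds the key with probability $p$.

The class $\Theta$ consists of the environments with $p\le\frac12$. A learner for $y$ queries $y$ for $\lceil\log_2T\rceil$ rounds. It then uses the key if it has one, and plays $y/2$ otherwise. Its regret is at most $\log_2T+2$.

Suppose a mechanism is $\delta$-truthful with $\delta=100^{-T}$ and has regret at most $10^{-4}T$. Let $X_p(y)=\mathbb E[Y]$ on bid $y$. This is defined for all $p\in[0,1]$ and is a polynomial in $p$ of degree at most $T$.

Put $v=(u+z/10)/\sqrt{1.01}$. Divide each side of the triangle $0\to u\to v\to0$ into $L=10^T$ equal steps, with vertices $y_0,\dots,y_{3L}=y_0$. Define
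$$I(p)=\sum_{j<3L}\langle y_{j+1}-y_j,\,X_p(y_j)\rangle .$$

*The sum is small.* Let $p\le\frac12$. Adding the incentive constraints around the cycle in one direction gives $I(p)\le3L\delta$. The other direction gives $\sum_j\langle y_{j+1}-y_j,X_p(y_{j+1})\rangle\ge-3L\delta$. The difference between the two sums telescopes on each side and is at most $6T/L$. Thus $|I(p)|\le(3+6T)10^{-T}$ on $[0,\frac12]$.

By the extremal property of Chebyshev polynomials, a polynomial of degree at most $T$ has absolute value at $1$ at most $6^T$ times its maximum on $[0,\frac12]$. Hence $|I(1)|\le1$ for large $T$.

*The sum is large.* Choose $u,z$ and the key uniformly at random. Take $d=\lceil C\log T\rceil$, with $C$ large enough for the following: a uniform unit vector in dimension $d-1$ has inner product at least $\frac1{41}$ with a given vector of $B$ with probability at most $1/(200T)$.

On the first side, the bids are $tu$. The regret bound gives $\langle u,X_0(tu)\rangle\ge0.99T$ for $t\ge0.01$, and this quantity is always at least $-T$. The run with $p=0$ is independent of $z$ given $u$. So, with probability at least $0.995$, it makes no query with $\langle y,z\rangle\ge\frac1{40}$ and coincides with the run for $p=1$. This side contributes at least $0.96T$ to $\mathbb E\,I(1)$.

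The second side has length at most $0.1$, and contributes at least $-0.1T$.

On the third side, the bids are $tv$. Given $v$, the vector $z'=(u/10-z)/\sqrt{1.01}$ is a uniform unit vector orthogonal to $v$. When $p=1$, a query that reveals the key must have $\langle y,z'\rangle\ge\frac1{41}$. Couple the run with one in which no query reveals anything and no key works. That run is independent of $z'$ and the key, given $v$. Hence the mechanism learns or guesses the key with probability at most $0.01$, and $\mathbb E\langle v,X_1(tv)\rangle\le0.51T$. This side contributes at least $-0.51T$.

Altogether $\mathbb E\,I(1)\ge0.35T$, a contradiction. ∎

## 7. Open questions

**The exponent.** The polynomial in Theorem 4.1 has large degree, and we have not optimized it. What is the true dependence on $d$ and $\log(1/\delta)$?

**Real-valued bids.** Theorem 6.1 excludes a general exact reduction at a fixed horizon. It leaves open exact mechanisms for structured classes such as tabular MDPs, and for general classes when the horizon may be exceeded with tiny probability.

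**Rebates.** Our payments inherit the rare large rebates of self-resampling. These are unavoidable for general single-call reductions [Wilkens and Sivan 2012]. Can they be avoided here, where the allocation rule is ours to design?

## Appendix: proof of Lemma 4.4

We use the learner to project onto a cone over $P=P_\lambda$, and use the projections to integrate over $P$. Each call to the learner is stopped before it loses much welfare.

Let $\zeta$ be an inverse power of $\ell$, chosen last. Put $\eta=\ell^{20}\zeta$ and $m=\lceil(1+\lambda\bar R)/\zeta\rceil$. Each call lasts at most $m$ rounds. There will be $\ell^{O(1)}$ calls, with an exponent independent of $\zeta$, and the procedure aborts if it would exceed this number. We work on the event that every call satisfies Lemma 3.1. After scaling by $\lambda/m$, a call for objective $y$ has regret at most $\zeta|y|$ and sampling error at most $\zeta$.

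**Step 1: a cost function.** Run the learner on $W$ for $m$ rounds, and let $s_0$ be $\lambda$ times the average observed feature vector. Then $s_0$ is within $\zeta$ of $\lambda K$, and $\langle W,s_0\rangle=\lambda h(W)\pm2\ell\zeta$. So $P_0=P-s_0$ contains $\frac\xi2B$.

Let $\mathcal K$ be the cone generated by $\{1\}\times P_0$, and define the linear function $c(t,z)=2t-\langle W,z\rangle$. For $s\in P$,
$$1+\mathrm{gap}(s)\le c(1,s-s_0)\le3+\mathrm{gap}(s).\tag{5}$$

**Step 2: searching the cone.** Given $y=(y_0,y')\in\mathbb R^{1+d}$, the subroutine $\mathrm{Search}(y)$ runs the learner on $y'$. Let $e=\xi y'/|y'|$, or $e=0$ if $y'=0$. After $t$ rounds, set
$$\hat\sigma=\frac1m\sum_{j\le t}(1,\ \lambda\varphi_j+e-s_0),\qquad\sigma^\circ=\frac1m\sum_{j\le t}(1,\ \lambda x(a_j)+e-s_0).$$
Stop as soon as $c(\hat\sigma)\ge1$ or $t=m$, and return $\sigma=\hat\sigma+(2\zeta/\xi,0)$. We claim:

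- **(S1)** $\sigma,\sigma^\circ\in\mathcal K$, $|\sigma-\sigma^\circ|\le\eta$, and both have cost $1\pm\eta$.
- **(S2)** If $\langle y,\cdot\rangle\ge0$ at some nonzero point of $\mathcal K$, then $\langle y,\sigma\rangle\ge-\eta|y|$.
- **(S3)** The call has regret at most $2m/\lambda$ for $W$.

Clearly $\sigma^\circ\in\mathcal K$. Since $|\hat\sigma-\sigma^\circ|\le\zeta$ and $P_0\supseteq\frac\xi2B$, also $\sigma-\sigma^\circ\in\mathcal K$. One round changes $c(\hat\sigma)$ by $O(\ell\zeta)$, and $t=m$ implies $c(\sigma^\circ)\ge1$ by (5). This gives (S1).

Next, $\langle y,\sigma^\circ\rangle$ equals $\frac tm\max_{z\in P_0}\langle y,(1,z)\rangle$ minus the scaled regret for $y'$. This gives (S2). Finally, by (5), $c(\sigma^\circ)$ is at least $\lambda/m$ times the regret for $W$, giving (S3).

Thus the whole procedure takes $\ell^{O(1)}m=\ell^{O(1)}\bar R\lambda$ rounds and has regret $\ell^{O(1)}\bar R$.

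**Step 3: rounding.** Start with $M=I$, and write $A=M^{-1/2}$. For each coordinate $i$ and each sign, call Search on the functional $(t,z)\mapsto\pm(Az)_i-3c(t,z)$. If a call returns $(t,z)$ with $|Az|\ge1$, add $zz^\top$ to $M$ and start over.

Each addition at least doubles $\det M$, and has $|z|\le3T$. So the number $J$ of additions satisfies $2^J\le(1+9JT^2)^d$ throughout, and stays below $\ell$. At termination, (S1) and (S2) imply $|(Az)_i|\le3c(t,z)$ on $\mathcal K$ for every $i$.

Let $z_1,\dots,z_J$ be the added vectors. By (S1), $z_j/2\in P_0$ and $|\langle W,z_j\rangle|\le4$. Hence $w=A^{-1}W$ satisfies $|w|^2\le\ell^2+16\ell$. By convexity, $P_0$ contains
$$\frac1{J+1}\Big(\frac\xi2B+\sum_j[0,z_j/2]\Big).$$
This set contains the ellipsoid $\frac\xi{4\ell}M^{1/2}B$, centered at $\sum_jz_j/(4J+4)$.

Change coordinates to $u=A(s-s_0)$. Write $P'=AP_0$, and keep the names $\mathcal K$, $c$ and $\nu$. Since $A\preceq I$, properties (S1) and (S2) persist. With $Q=\ell^{18}$, we have shown:

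- $P'$ contains $0$ and a ball of radius $1/Q$ around some $u_0\in B$;
- $c(t,u)=2t-\langle w,u\rangle$ with $|w|\le Q$;
- $|\sigma|\le Q\,c(\sigma)$ on $\mathcal K$.

By (5) and Lemma 4.3(a), $\mathbb E_\nu|u|^2=O(Q^2d^2)$. Applying Lemma 4.3(b) to opposite points of the inner ball gives $\mathrm{Cov}(\nu)\succeq\ell^{-O(1)}I$. Consequently,
$$|A^{-1}U|\le\ell^{O(1)}\|U\|_W\quad\text{for all }U.\tag{6}$$

**Step 4: projection.** Given $g\in\mathbb R^{1+d}$ with $|g|\le\ell^{O(1)}$, we approximate its projection $g^*$ onto $\mathcal K$. Fix a tolerance $\tau=\ell^{-O(1)}$ and start with $g'=0$. Let $r=g-g'$ and $\sigma=\mathrm{Search}(r-\tau c)$. If $\langle r,\sigma\rangle<\tau/2$, stop. Otherwise replace $g'$ by the projection of $g$ onto the cone spanned by $g'$ and $\sigma$, and repeat.

Each update decreases $|r|^2$ by at least $\tau^2/(16Q^2)$, so there are $\ell^{O(1)}$ updates. Throughout, $g'\in\mathcal K$ and $\langle r,g'\rangle=0$. For small $\eta$, (S2) shows that at termination $\langle r,\cdot\rangle\le\tau c$ on $\mathcal K$. Since $\langle g-g^*,g'-g^*\rangle\le0$,
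$$|g'-g^*|^2\le\langle r,g^*-g'\rangle=\langle r,g^*\rangle\le\tau c(g^*)\le2Q\tau|g| .$$
So we can project to any accuracy $\ell^{-O(1)}$.

**Step 5: integration.** Let $\Omega=\int_{P'}e^{\langle w,u\rangle}du$. We estimate $\log\Omega$ and the first two moments of $\nu$ to any prescribed accuracy $\epsilon=\ell^{-O(1)}$.

Let $\Delta(u)$ be the distance from $(1,u)$ to $\mathcal K$. For $s\in[0,1]$, put
$$\psi_s(u)=\tfrac\alpha2|u|^2+s\big(\tfrac\Lambda2\Delta(u)^2-\langle w,u\rangle\big),\qquad\Omega_s=\int e^{-\psi_s},\qquad\nu_s=e^{-\psi_s}/\Omega_s .$$

We first compare $\nu_1$ with $\nu$. The cone contains the ball of radius $1/(4Q)$ around $(1,u_0)$. So $\Delta(u)\le t$ implies $(1,u)+4Qt(1,u_0)\in\mathcal K$. That is, $u=u'+4Qt(u'-u_0)$ for some $u'\in P'$. Since $\langle w,u'-u_0\rangle\le1+Q$,
$$\int_{\Delta\le t}e^{\langle w,u\rangle}du\le(1+4Qt)^de^{4Qt(1+Q)}\,\Omega\le e^{9Q^2t}\,\Omega .$$
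Average over a random $t$ with $\Pr[t>a]=e^{-\Lambda a^2/2}$. For $\Lambda\ge Q^4$, this gives $\Omega_1\le(1+O(Q^2/\sqrt\Lambda))\Omega$. On $P'$, the function $e^{-\psi_1}$ is at most $e^{\langle w,u\rangle}$ and has integral at least $(1-O(\alpha Q^2d^2))\Omega$.

Hence both $|\Omega_1/\Omega-1|$ and the total variation distance between $\nu_1$ and $\nu$ are $O(Q^2/\sqrt\Lambda+\alpha Q^2d^2)$. Both measures are log-concave, with most of their mass in a ball of radius $O(Qd)$. By Borell's lemma, their fourth moments are $O(Q^4d^4)$. By Cauchy–Schwarz, we can therefore take $\Lambda$ and $1/\alpha$ to be powers of $\ell$ so that the log-integrals and first two moments agree within $\epsilon/2$.

It remains to estimate the moments of $\nu_1$ and
$$\log\Omega_1=\frac d2\log\frac{2\pi}\alpha-\int_0^1\mathbb E_{\nu_s}\big[\tfrac\Lambda2\Delta^2-\langle w,u\rangle\big]\,ds .$$
Each $\psi_s$ is $\alpha$-strongly convex and $(\alpha+\Lambda)$-smooth, with minimizer of norm at most $Q/\alpha$. Run the Langevin iteration
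$$u\leftarrow u-\omega\nabla\psi_s(u)+\sqrt{2\omega}\,\mathcal N(0,I)$$
from $0$, with step size $\omega\le2/(2\alpha+\Lambda)$. By Dalalyan and Karagulyan [2019, Theorem 1], the law after $k$ steps is within
$$(1-\alpha\omega)^k\,W_2(\delta_0,\nu_s)+1.65\,\frac{\alpha+\Lambda}\alpha\sqrt{\omega d}$$
of $\nu_s$ in the Wasserstein distance $W_2$. Here $\delta_0$ is the point mass at $0$. So $\ell^{O(1)}$ steps reach any accuracy $\ell^{-O(1)}$.

The iterates have norm $\ell^{O(1)}$ w.h.p., so Step 4 evaluates $\Delta$ and $\nabla\psi_s$ to any such accuracy. The update is a $(1-\alpha\omega)$-contraction. Gradient errors of size $\epsilon'$ therefore move the iterates by at most $\epsilon'/\alpha$.

The integrands vanish at $0$ and have gradients of norm $\ell^{O(1)}(1+|u|)$, and each $\nu_s$ has fourth moment $\ell^{O(1)}$. Couple the samples with exact ones, drawing $s$ uniformly when estimating the integral over $s$. By Chebyshev's and Markov's inequalities, an average of $\ell^{O(1)}$ samples has the required accuracy with probability at least $\frac34$. The median of $\ell$ repetitions has it w.h.p.

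**Step 6: output.** Let $\hat\Omega$, $\hat u$ and $\hat C$ be the estimates of $\Omega$ and of the mean and covariance of $\nu$. Output
$$\hat F=\langle W,s_0\rangle-\log\det A+\log\hat\Omega,\qquad\hat g=s_0+A^{-1}\hat u,\qquad\hat H=A^{-1}\hat CA^{-1}.$$
By (6), this is an estimate of $F$ at $W$ when $\epsilon$ is small enough.

Finally, apply Step 4 to $(1,\hat u)$. This gives a nonnegative combination $g'=\sum_i\gamma_i\sigma_i$ of Search outputs within $O(\epsilon)$ of $(1,\mathbb E_\nu u)$. By (S1), $\sum_i\gamma_i\le2c(g')=\ell^{O(1)}$. So, for small $\eta$, the vector $\sum_i\gamma_i\sigma_i^\circ$ is also within $O(\epsilon)$ of $(1,\mathbb E_\nu u)$.

Let $\pi$ give each round of the $i$-th call weight proportional to $\gamma_i$. Then $\sum_i\gamma_i\sigma_i^\circ$ is a positive multiple of $(1,A(\lambda x(\pi)+\bar e-s_0))$ for some $|\bar e|\le\xi$. Hence
$$|A(\lambda x(\pi)+\bar e-\nabla F(W))|\le\ell^{O(1)}\epsilon,$$
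with an exponent independent of $\epsilon$. By (6), $\pi$ has the claimed property for small $\epsilon$.

The parameters are fixed in the following order: $\epsilon$; then $\alpha$ and $\Lambda$; then the sampling parameters; then $\tau$; and finally $\zeta$. ∎
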